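\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.1cm]{geometry}

\setkomafont{disposition}{\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\DU}{\mathrm{DU}}
\newcommand{\DHH}{\mathrm{DH}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
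\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Automatic continuity for groups of unitaries and of invertibles in a $\Z$-stable $\Cstar$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an exact $\Cstar$-algebra that absorbs the Jiang--Su algebra. We show that the commutator subgroups of its connected groups of unitaries and of invertibles are Steinhaus as Banach--Lie groups. Hence every abstract homomorphism from one of them to a separable topological group is continuous. The algebra need not be simple, unital or separable, and it may have traces. In particular, the projective unitary groups of the UHF algebras and of the Jiang--Su algebra have automatic continuity for the norm topology. We also show that all length functions on these commutator subgroups are locally bounded. The proofs rest on an exact formula which recovers any sequence in a $\Z$-stable $\Cstar$-algebra from two fixed elements and a copy of $\Z$.
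\end{abstract}

\section{Introduction}
This paper is about abstract homomorphisms out of two groups attached to a $\Cstar$-algebra $A$: the connected component of the identity in the unitary group, $\U_A$, and in the group of invertibles, $\G_A$. The possible kernels of such homomorphisms have been studied since Kadison's work on factors. Robert \cite{Rob} described the closed normal subgroups for every $A$, and proved that the commutator subgroup of $\G_A$ is simple modulo its center when $A$ is simple and unital. Chand and Robert \cite{CR} proved the same for $\U_A$. Once the kernels are known, one would like to know the homomorphisms, and the first question is whether they must be continuous.

A topological group has \emph{automatic continuity} if all its homomorphisms to separable topological groups are continuous. Tsankov \cite{Tsa} proved this for the unitary group of $\ell_2$ with the strong topology. It fails for $\mathrm{SU}(n)$, $n\geq 2$, which acts faithfully on a countable set \cite{Kal,Tho}. Dowerk and Thom \cite{DT} introduced a weaker property, in which the target is required to have a basis of conjugation invariant neighborhoods of the identity, and established it for $\mathrm{SU}(n)$ and for projective unitary groups of separable $\mathrm{II}_1$ factors. The work closest to ours is \cite{CR}, where this weaker property is proved for the special unitary groups of a large class of $\Cstar$-algebras, including the unital exact $\Z$-stable ones. Invariance of the neighborhoods is what lets the theory of normal subgroups enter those proofs. It also rules out many natural targets, such as the unitary group of $\ell_2$ with the strong topology. We remove this restriction on the target for all exact $\Z$-stable $\Cstar$-algebras.

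To state the results we need some notation. We write $[x,y]=xy-yx$ and $(x,y)=xyx^{-1}y^{-1}$. The span of the commutators of $A$ is $[A,A]$, and the commutator subgroups of $\U_A$ and $\G_A$ are $\DU_A$ and $\DG_A$. The algebra $A$ is $\Z$-stable if $A\cong A\otimes \Z$, where $\Z$ is the Jiang--Su algebra. If $A$ is exact and $\Z$-stable then $[A,A]$ is closed \cite{NR}, and so $\DU_A$ and $\DG_A$ are Banach--Lie groups, with Lie algebras $[A,A]\cap \ii A_\sa$ and $[A,A]$. The exponentials of the balls around $0$ in the Lie algebra form a basis of neighborhoods of $1$. We always use this topology, which can be finer than the norm topology. In \cite{CR} the Lie group $\DU_A$ is called $SU_0(A)$.

A subset $W$ of a group $\Gamma$ is \emph{$\sigma$-syndetic} if $1\in W=W^{-1}$ and countably many left translates of $W$ cover $\Gamma$. A topological group is \emph{Steinhaus} if there is $k$ such that $W^k$ is a neighborhood of $1$ for all $\sigma$-syndetic $W$. This implies automatic continuity \cite{RS}. A \emph{length function} is a map $\ell\colon\Gamma\to[0,\infty)$ with $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq \ell(g)+\ell(h)$.

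\begin{theorem}\label{main}
Let $A$ be an exact $\Z$-stable $\Cstar$-algebra and let $\Gamma$ be $\DU_A$ or $\DG_A$.
\begin{enumerate}[(i)]
\item $\Gamma$ is Steinhaus. In particular, every homomorphism from $\Gamma$ to a separable topological group is continuous.
\item Every length function on $\Gamma$ is bounded on some neighborhood of $1$.
\end{enumerate}
\end{theorem}

Thus every unitary representation of $\Gamma$ on a separable Hilbert space is strongly continuous. All actions of $\Gamma$ by homeomorphisms of a compact metric space, or by isometries of a separable metric space, are continuous. Every homomorphism from $\Gamma$ to a separable Banach--Lie group comes from a bounded homomorphism of Lie algebras. The theorem covers all the infinite dimensional simple $\Cstar$-algebras classified by the Elliott program. For the group of inner automorphisms induced by $\U_A$ it gives a complete answer:

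\begin{corollary}\label{projective}
Let $A$ be a separable, unital, exact, $\Z$-stable $\Cstar$-algebra. Then $\U_A/\T$, with the quotient of the norm topology, has automatic continuity if and only if $A$ has at most one tracial state.
\end{corollary}

Exactness serves only to write trace zero elements as sums of commutators. We deduce Theorem \ref{main} from the following statement, which does not require it.

\begin{theorem}\label{commutators}
Let $A$ be a $\Z$-stable $\Cstar$-algebra and let $H$ be $\U_A$ or $\G_A$. There exists $k\in\N$ such that, for every $\sigma$-syndetic subset $W$ of the commutator subgroup of $H$, we have $(g,h)\in W^k$ for all $g,h\in H$ close enough to $1$. Moreover, for every length function $\ell$ on the commutator subgroup, $\ell((g,h))$ is bounded for $g,h$ close enough to $1$.
\end{theorem}

The main idea is additive. In Theorem \ref{linear} we write an arbitrary sequence in a $\Z$-stable $\Cstar$-algebra as
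\[
x_n=[y_n,c]+c'r_n ,
\]
where $c$ and $c'$ do not depend on $n$, and $y_n$ and $r_n$ lie in a tensor factor isomorphic to $\Z$. The $y_n$ are built from nilpotent polynomial vector fields, and nilpotency is what makes the formula exact. It follows that a fast enough null sequence is the value of one fixed polynomial at finitely many constants and at points of certain one-parameter groups, and that these points may be chosen at will. We choose them by the pigeonhole principle.

Encoding a fast null sequence in finitely many elements is a method from the study of transformation groups, due to Calegari and Freedman, Avila, and Militon \cite{CF,Avi,Mil}. Hurtado \cite{Hur} used it to prove continuity of homomorphisms. Our vector fields are those governing Chen's iterated integrals \cite{Che}, and we dispose of errors of small rank in orthogonal corners, as Fack did \cite{Fac}. To turn a polynomial identity into a group identity we borrow two devices from quantum computation: linear combinations of unitaries \cite{CW} and oblivious amplitude amplification \cite{BCCKS}.

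The plan is the following. Section \ref{secsmall} introduces a class of sequences that handles both parts of Theorem \ref{main} at once. Section \ref{secadditive} contains the additive results. In Section \ref{secdiagonal} we apply them to the matrices $\diag(u,u^*)$. In Section \ref{secproofs} we prove the results stated above, and derive consequences for the Bergman property and for ring homomorphisms. Two finite dimensional computations are left to the Appendix.

\section{Small sequences in a group}\label{secsmall}
We begin with conventions. Elements of $\U_A$ and $\G_A$ are written as $1+x$, with $x\in A$ and $1$ the unit of the minimal unitization $A^\sim$. In this way every $*$-homomorphism, and in particular every inclusion of a subalgebra, induces homomorphisms of these groups. A \emph{null} sequence is one that converges in norm to $0$ in an algebra, or to $1$ in $\U_A$ or $\G_A$.

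We will use the following description of the commutator subgroups.

\begin{theorem}[{\cite[Theorems 5.4 and 6.2]{Rob}}]\label{robert}
Let $A$ be a $\Cstar$-algebra. The group $\DG_A$ consists of the products $e^{b_1}\cdots e^{b_n}$ with $\sum_j b_j\in [A,A]$, and it is generated by the exponentials of elements of $[A,A]$. The same holds for $\DU_A$, using skewadjoint elements only.
\end{theorem}

If $x\in A$, we can write $x=yz$, and then
\[
\diag(x,-x)=[y\otimes e_{12},z\otimes e_{21}]-\diag(0,[y,z])\in [M_2(A),M_2(A)].
\]
Hence Theorem \ref{robert} gives
\begin{equation}\label{whitehead}
\diag(u,u^*)\in \DU_{M_2(A)}\quad\text{for all }u\in \U_A.
\end{equation}

We also need Graves's theorem \cite{Gra}: if a $C^1$ map between Banach spaces sends $0$ to $0$ and has surjective derivative there, then every null sequence in the target is, from some term on, the image of a null sequence. We apply it to maps into $\U_A$ and $\G_A$, with the logarithm as a chart.

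Let $\Gamma$ be an abstract group. We call a sequence $(g_n)$ in $\Gamma$ \emph{small} if
\begin{enumerate}
\item[(S1)] there is $k$ such that, for each $\sigma$-syndetic $W\subseteq\Gamma$, we have $g_n\in W^k$ for all but finitely many $n$;
\item[(S2)] each length function on $\Gamma$ is bounded on $(g_n)$.
\end{enumerate}
The small sequences form a subgroup of $\Gamma^\N$, and changing finitely many terms does not affect smallness.

\begin{lemma}\label{small}
Let $\Gamma$ be a group.
\begin{enumerate}[(i)]
\item Homomorphisms from $\Gamma$ to other groups send small sequences to small sequences.
\item A small sequence in a separable topological group converges to $1$.
\item Let $X$ be a metric space, $x_0\in X$, and $f\colon X\to\Gamma$. Suppose that $(f(x_n))$ is small whenever $x_n\to x_0$. Then there is $k$ such that $f^{-1}(W^k)$ is a neighborhood of $x_0$ for all $\sigma$-syndetic $W$. Moreover, $\ell\circ f$ is bounded near $x_0$ for every length function $\ell$.
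\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\phi\colon\Gamma\to\Gamma'$ be a homomorphism. Length functions pull back along $\phi$. If $W\subseteq\Gamma'$ is $\sigma$-syndetic then so is $\phi^{-1}(W^2)$, because $g^{-1}h\in\phi^{-1}(W^2)$ whenever $\phi(g)$ and $\phi(h)$ lie in the same left translate of $W$.

(ii) In a separable group every symmetric neighborhood of $1$ is $\sigma$-syndetic.

(iii) If the first assertion fails, then for each $k$ there are a $\sigma$-syndetic set $W_k$ and points $x_{k,j}$, $j\in\N$, within $1/(k+j)$ of $x_0$, such that $f(x_{k,j})\notin W_k^k$. Listing all the $x_{k,j}$ in a single sequence contradicts (S1). The second assertion is immediate from (S2).
\end{proof}

\section{Sequences in a $\Z$-stable $\Cstar$-algebra}\label{secadditive}
Recall from \cite{JS} that $\Z$ is simple, unital and noncommutative, has a unique tracial state $\tau$, and is isomorphic to its infinite tensor power. For $a\in\Z_+$ we put $\rk(a)=\lim_n\tau(a^{1/n})$. We use three more facts.
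\begin{enumerate}
\item[(Z1)] There is $h\in\Z_+$, with spectrum $[0,1]$, such that $\tau(f(h))=\int_0^1f$ for all $f\in C[0,1]$ \cite[Theorem 2.1]{Ror}.
\item[(Z2)] If $a,b\in\Z_+$ and $\rk(a)<\rk(b)$, then $a=w^*w$ for some $w\in\Z$ with $ww^*\in\overline{b\Z b}$. This combines strict comparison and stable rank one \cite{Ror} with \cite[Theorem 3]{CEI}.
\item[(Z3)] For each $N\geq2$ there is a completely positive contractive order zero map $\psi\colon M_N\to\Z$ with $\rk(1-\psi(1))\leq 1/N$ \cite[Proposition 5.1]{RW}.
\end{enumerate}

The next lemma realizes certain commutation relations in $\Z$ up to an error of small rank. We denote by $|w|$ the length of a word $w$, and by $iw$ the word obtained by placing the letter $i$ in front of $w$.

\begin{lemma}\label{register}
Let $k,s\in\N$ and $\eta>0$. There exist $Y_1,\dots,Y_k\in\Z$, a positive contraction $q\in\Z$, and elements $X_w\in\Z$, indexed by the words of length at most $s$ in the letters $1,\dots,k$, such that $X_\varnothing=1$ and:
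\begin{enumerate}[(a)]
\item $\|Y_j\|\leq\eta$ for all $j$, and for some $L\in\N$ all products $Y_{j_1}\cdots Y_{j_L}$ are zero;
\item $\rk(q)<\eta$;
\item $[Y_j,X_{iw}]-\delta_{ij}X_w\in\Z q$ for all $i,j$ and all $|w|<s$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section \ref{appregister} of the Appendix.
\end{proof}

Let $T=\bigotimes_{l=1}^\infty\Z_l$, where each $\Z_l$ is a copy of $\Z$. Given a $\Cstar$-algebra $B$, we regard $T$ as a subalgebra of the multiplier algebra of $B\otimes T$.

\begin{theorem}\label{linear}
There are constants $K_1,K_2,\dots$ with the following property. Let $B$ be a $\Cstar$-algebra and let $(x_n)$ be any sequence in $B\otimes T$. Then there exist contractions $c,c'\in B\otimes T$ and elements $y_n,r_n\in T$, of norm at most $K_n\|x_n\|$, such that
\[
x_n=[y_n,c]+c'r_n\quad\text{for all }n.
\]
\end{theorem}
\begin{proof}
We first fix some data that depend on neither $B$ nor $(x_n)$. For $k=1,2,\dots$ in turn, apply Lemma \ref{register} with $\eta=4^{-k}$ and
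\[
s=s_k:=2(L_1+\dots+L_{k-1})+1,
\]
and call the output $Y_{j,k}$, $X_{w,k}$, $q_k$ and $L_k$. Write the elements in (c) as $\rho_{j,i,w,k}\,q_k$, with $\rho_{j,i,w,k}\in\Z$. Let $C_k\geq1$ be at least the sum of the norms of all the $X_{w,k}$ and $\rho_{j,i,w,k}$. Choose $\eta_1\geq\eta_2\geq\dots>0$ with $C_k\eta_k\leq8^{-k}$.

It is enough to treat the case where $\|x_n\|\leq\eta_n/2$ for all $n$, and to find contractions $y_n$ and $r_n$. The general case follows by rescaling each $x_n$, with $K_n=2/\eta_n$.

For $n\leq k$, approximate $x_n$ to within $\eta_{k+1}/2$ by an element involving only finitely many of the $\Z_l$. Taking successive differences, we obtain integers $l_1<l_2<\cdots$ and expansions
\[
x_n=\sum_{k\geq n}z_{n,k},\qquad z_{n,k}\in B\otimes\Z_1\otimes\dots\otimes\Z_{l_k-1},\qquad \|z_{n,k}\|\leq\eta_k .
\]
From now on we place the $k$-th set of data in the factor $\Z_{l_k}$. Define
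\[
y_n=\sum_{k\geq n}Y_{n,k},
\]
which is a contraction in $T$. We claim that for each $k$ there are $c_k$ and $R_{1,k},\dots,R_{k,k}$ in $B\otimes T$, of norm at most $8^{-k}$, such that
\begin{equation}\label{step}
[y_n,c_k]=
\begin{cases}
z_{n,k}+R_{n,k}q_k&\text{if }n\leq k,\\
0&\text{if }n>k.
\end{cases}
\end{equation}

Assume this for the moment. The contraction $c=\sum_kc_k$ satisfies
\[
[y_n,c]=x_n+\sum_{k\geq n}R_{n,k}q_k .
\]
Since $T\cong\Z$ and $\sum_kk4^{-k}<1$, (Z1) provides pairwise orthogonal positive elements of $T$, one of rank $4^{-k}$ for each pair $n\leq k$. By (Z2) there are contractions $w_{n,k}\in T$ such that $w_{n,k}^*w_{n,k}=q_k$, and $w_{n,k}^*w_{n',k'}=0$ for $(n,k)\neq(n',k')$. Put
\[
r_n=\sum_{k\geq n}2^{-k}w_{n,k},\qquad c'=-\sum_{k}\sum_{n\leq k}2^kR_{n,k}w_{n,k}^* .
\]
These are contractions, and $c'r_n=-\sum_{k\geq n}R_{n,k}q_k$. This gives the formula of the theorem.

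It remains to establish the claim. Fix $k$, and write $s=s_k$ and $X_w=X_{w,k}$. For $j\leq k$ let
\[
\bar y_j=\sum_{j\leq i<k}Y_{j,i},\qquad D_j=[\bar y_j,\,\cdot\,].
\]
Then $\|D_j\|\leq1$. Since different tensor factors commute, (a) shows that any product of more than $L_1+\dots+L_{k-1}$ of the elements $\bar y_j$ is zero. Consequently, any composition of $s$ of the maps $D_j$ is zero.

Define $z_w$, for nonempty words $w$ in the letters $1,\dots,k$, by
\[
z_j=z_{j,k},\qquad z_{jw}=D_j(z_w).
\]
These elements have norm at most $\eta_k$ and lie in $B\otimes\Z_1\otimes\dots\otimes\Z_{l_k-1}$. Moreover, $z_w=0$ when $|w|=s+1$. Set
\[
c_k=\sum_{1\leq|w|\leq s}(-1)^{|w|-1}z_wX_w .
\]
Then $\|c_k\|\leq C_k\eta_k\leq 8^{-k}$. The element $c_k$ commutes with $\Z_{l_i}$ for $i>k$, which settles the case $n>k$ of \eqref{step}. Let $j\leq k$. As $\bar y_j$ commutes with each $X_w$, and $Y_{j,k}$ with each $z_w$, we have $[y_j,c_k]=[\bar y_j,c_k]+[Y_{j,k},c_k]$, where
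\begin{align*}
[\bar y_j,c_k]&=\sum_{1\leq|w|<s}(-1)^{|w|-1}z_{jw}X_w,\\
[Y_{j,k},c_k]&=\sum_{0\leq|w|<s}(-1)^{|w|}z_{jw}X_w+\Big(\sum_{i=1}^k\sum_{0\leq|w|<s}(-1)^{|w|}z_{iw}\rho_{j,i,w,k}\Big)q_k .
\end{align*}
Let $R_{j,k}$ be the element in parentheses; its norm is at most $C_k\eta_k$. On adding the two lines, all the terms $z_{jw}X_w$ cancel except the one with $w$ empty, which is $z_{j,k}$. This proves \eqref{step}.
\end{proof}

Next we replace $y_n$ and $r_n$ by points on one-parameter groups. The order of the quantifiers matters: the parameters $t_{n,i}$ are arbitrary, and the constants are chosen after them.

\begin{proposition}\label{polynomial}
There exist $t_0>0$ and a polynomial $F(b,v)$ in noncommuting variables $b=(b_1,\dots,b_p)$ and $v=(v_1,\dots,v_{2r})$, with $F(b,1,\dots,1)=0$, for which the following holds.

Let $B$ be a $\Z$-stable $\Cstar$-algebra and $(x_j)$ a null sequence in $B$. Then there are homomorphisms $\gamma_{n,i}\colon\R\to\U_B$, for $n\in\N$ and $1\leq i\leq2r$, such that for every choice of numbers $t_{n,i}\in(0,t_0)$ there are $N_1,N_2,\ldots\in\N$ with this property: whenever $j_n\geq N_n$ for all $n$, there is a tuple $b$ of contractions in $B$ such that
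\[
x_{j_n}=F\big(b,\gamma_{n,1}(t_{n,1}),\dots,\gamma_{n,2r}(t_{n,2r})\big)\quad\text{for all }n .
\]
\end{proposition}
\begin{proof}
The algebraic right ideal generated by the commutators of $\Z$ is two-sided, because $x[y,z]=[xy,z]-[x,z]y$. So it is all of $\Z$, and we can fix $h_1,\dots,h_{2r}\in\Z_\sa$ and $\sigma_1,\dots,\sigma_r\in\Z$ with
\[
\sum_{i=1}^r[h_i,h_{r+i}]\sigma_i=1 .
\]
Choose $t_0$ so that $\sum_i[k_i,k_{r+i}]\sigma_i$ is within $1/2$ of $1$ whenever the $k_i$ lie in a $\Cstar$-algebra containing $\Z$ unitally and $\|k_i-h_i\|\leq t_0\|h_i\|^2$. For $r$-tuples of variables $f$ and $f'$, let
\[
\Phi(f,f',v)=\sum_{i=1}^r\big([v_i,f_i']-v_{r+i}[v_i,f_i]\big).
\]
Our polynomial is
\[
F(b,v)=\Phi(f,f',v)\,b_1-b_2\,\Phi(f,f',v)+b_3\,\Phi(g,g',v),
\]
where $b$ consists of $b_1,b_2,b_3$ and the $r$-tuples $f,f',g,g'$. It vanishes when all $v_i=1$.

Write $B=B_0\otimes T'\otimes T$, where $T'=\bigotimes_n\Z_n'$ is a second copy of $T$. The Cohen--Hewitt factorization theorem, applied on both sides to the $B_0$-bimodule $c_0(\N,B)$, gives $x_j=\alpha x_j''\beta$ with $\alpha,\beta\in B_0$ and $(x''_j)$ null. We may assume that $\alpha\alpha^*+\beta^*\beta$ is a contraction; let $a$ be its twelfth root. By \cite[Proposition 1.4.5]{Ped} we have $\alpha\in a^3B_0$ and $\beta\in B_0a^3$. Thus
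\[
x_j=a^3x_j'a^3
\]
for a null sequence $(x_j')$ in $B$. Let $h_i^{(n)}$ and $\sigma_i^{(n)}$ be the copies of $h_i$ and $\sigma_i$ in $\Z_n'$, and define
\[
\gamma_{n,i}(t)=\exp(\ii t\,ah_i^{(n)}).
\]

Let the $t_{n,i}$ be given, and put $v_{n,i}=\gamma_{n,i}(t_{n,i})$. In $\Cstar(1,a)\otimes\Z_n'$, where $a$ is central, we have $v_{n,i}=1+\ii t_{n,i}\,ak_{n,i}$ with $\|k_{n,i}-h_i^{(n)}\|\leq t_0\|h_i\|^2$. Hence
\[
[v_{n,i},v_{n,r+i}]=-t_{n,i}t_{n,r+i}\,a^2[k_{n,i},k_{n,r+i}],
\]
and $\kappa_n=\sum_i[k_{n,i},k_{n,r+i}]\sigma_i^{(n)}$ is invertible. The elements
$\sigma_{n,i}=-(t_{n,i}t_{n,r+i})^{-1}\sigma_i^{(n)}\kappa_n^{-1}a$ lie in $\Cstar(a)\otimes\Z_n'$ and satisfy
\[
\sum_{i=1}^r[v_{n,i},v_{n,r+i}]\sigma_{n,i}=a^3 .
\]
Choose $N_n$ such that $K_n\|x_j'\|\,\|\sigma_{n,i}\|\leq2^{-n}$ for all $i$ and all $j\geq N_n$.

Now let $j_n\geq N_n$. Theorem \ref{linear}, applied to $(B_0\otimes T')\otimes T$, gives $x'_{j_n}=[y_n,c]+c'r_n$. The series
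\[
f_i=\sum_ny_n\sigma_{n,i},\qquad f_i'=\sum_ny_nv_{n,r+i}\sigma_{n,i}
\]
converge to contractions in $B$. The unitaries $v_{n,i}$ commute with $y_n$, and with all the terms of these series of index other than $n$. So, writing $v_n=(v_{n,1},\dots,v_{n,2r})$,
\[
\Phi(f,f',v_n)=y_n\sum_{i=1}^r[v_{n,i},v_{n,r+i}]\sigma_{n,i}=a^3y_n .
\]
Using $r_n$ in place of $y_n$ we get tuples of contractions $g,g'$ with $\Phi(g,g',v_n)=a^3r_n$. Since $a$ commutes with $T$,
\[
x_{j_n}=(a^3y_n)(ca^3)-(a^3c)(a^3y_n)+(a^3c')(a^3r_n).
\]
This is $F(b,v_n)$, with $b_1=ca^3$, $b_2=a^3c$ and $b_3=a^3c'$.
\end{proof}

\section{Diagonal matrices}\label{secdiagonal}
We now pass from the algebra to the group. The tool is the following form of oblivious amplitude amplification (cf.\ \cite{BCCKS}).

\begin{lemma}\label{amplify}
For each $0<\lambda<1$ there are $\theta_1,\dots,\theta_{2n}\in\R$ with the following property. In a unital $\Cstar$-algebra, let $E$ be a projection and let $M$ and $u$ be unitaries such that $uE=Eu$ and $EME=\lambda uE$. Then the unitary
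\[
S=\Big(\prod_{j=1}^n e^{\ii\theta_{2j-1}E}\,Me^{\ii\theta_{2j}E}M^*\Big)M
\]
satisfies $SE=uE$.
\end{lemma}
\begin{proof}
See Section \ref{appamplify} of the Appendix.
\end{proof}

For $u\in\U_B$ we write $\dd(u)=\diag(u,u^*,1,\dots,1)$, the size being clear from the context. Smaller matrix algebras are placed in the upper left corners of larger ones, and unitary or invertible matrices are padded with $1$s.

\begin{theorem}\label{diagonal}
There exists $m\in\N$ such that, for every $\Z$-stable $\Cstar$-algebra $B$ and every null sequence $(u_j)$ in $\U_B$, the sequence $(\dd(u_j))$ is small in $\DU_{M_m(B)}$.
\end{theorem}
\begin{proof}
Let $F$ be as in Proposition \ref{polynomial}. We claim that there are $m_0,k\in\N$ and a countable group $\Sigma$ of unitaries in $M_{m_0}(\C)$, depending only on $F$, such that the following is true. For every tuple $b$ of contractions in $B$ there exist $g_1,\dots,g_k\in\U_{M_{m_0}(B)}$, $\sigma_1,\dots,\sigma_k\in\Sigma$, indices $i_1,\dots,i_k$ and signs $\epsilon_1,\dots,\epsilon_k$ such that
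\begin{equation}\label{word}
\dd(u)=\prod_{l=1}^k g_l\,\sigma_l\,\dd(v_{i_l})^{\epsilon_l}\,\sigma_l^{-1}g_l^{-1}
\end{equation}
whenever $v\in(\U_B)^{2r}$ and $u=1+F(b,v)$ is unitary. We first deduce the theorem from this claim.

Set $m=2m_0$ and $\Gamma=\DU_{M_m(B)}$. By \eqref{whitehead}, the $\dd(u_j)$ belong to $\Gamma$. In \eqref{word} we may replace each $g_l$ by $\diag(g_l,g_l^*)$, and so we may assume that $g_l\in\Gamma$. Apply Proposition \ref{polynomial} to $x_j=u_j-1$, obtaining the homomorphisms $\gamma_{n,i}$.

Let us verify (S1), with exponent $4k$. Suppose that $W\subseteq\Gamma$ is $\sigma$-syndetic and that $\dd(u_j)\notin W^{4k}$ for infinitely many $j$. Say $\Gamma=\Delta W$, with $\Delta$ countable, and enumerate $\Delta\times\Sigma$. Fix $n$ and $i$, and consider the homomorphisms from $\R$ to $\Gamma$ given by
\[
t\longmapsto\delta^{-1}\sigma\,\dd(\gamma_{n,i}(t))\,\sigma^{-1}\delta ,
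\]
where $(\delta,\sigma)$ runs through the first $n$ pairs. As $(0,t_0)$ is uncountable, it contains points $t''<t'$ whose two images, under each of these homomorphisms, lie in a common left translate of $W$. Then $t_{n,i}:=t'-t''$ is mapped into $W^2$ by all of them. Put $v_{n,i}=\gamma_{n,i}(t_{n,i})$. Any $g\in\Gamma$ has the form $w\delta^{-1}$, with $w\in W$ and $\delta\in\Delta$. Therefore, for each $g\in\Gamma$ and $\sigma\in\Sigma$,
\begin{equation}\label{W4}
g\sigma\,\dd(v_{n,i})\,\sigma^{-1}g^{-1}\in W^4\quad\text{for all $i$ and all large enough $n$}.
\end{equation}
Let $N_n$ be given by Proposition \ref{polynomial} for these $t_{n,i}$, and choose $j_n\geq N_n$ with $\dd(u_{j_n})\notin W^{4k}$. There is a single tuple $b$ such that $u_{j_n}=1+F(b,v_{n,1},\dots,v_{n,2r})$ for all $n$. By \eqref{word} and \eqref{W4}, $\dd(u_{j_n})\in W^{4k}$ for large $n$, a contradiction.

Let us verify (S2). Suppose that a length function $\ell$ is unbounded on $(\dd(u_j))$. This time take $t_{n,i}=t_0/2$. Let $\ell_n$ be the maximum of $\ell(\sigma\,\dd(\gamma_{n,i}(t_0/2))\sigma^{-1})$ over all $i$ and the first $n$ elements $\sigma$ in an enumeration of $\Sigma$. Choose $j_n\geq N_n$ with $\ell(\dd(u_{j_n}))\geq k\ell_n+n$. Then \eqref{word} gives $\ell(\dd(u_{j_n}))\leq k\ell_n+2\sum_l\ell(g_l)$ for large $n$, which is again a contradiction.

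We turn to the claim. Every contraction in $B$ has the form
\[
\tfrac1{2\ii}(w-w^*)+\tfrac12(w'-w'^*),
\]
where $w,w'\in\U_B$ are obtained by applying $t\mapsto e^{\ii\arcsin t}$ to its real and imaginary parts. Substitute these expressions for the entries of $b$, and expand without collecting terms. We get
\[
1+F(b,v)=\sum_{j=1}^q\lambda_j\mu_j ,
\]
where each $\mu_j$ is a word in the $v_i$ and in the unitaries $w,w^*,w',w'^*$ attached to the entries of $b$. The number $q$, the scalars $\lambda_j\neq0$, and the form of the words depend only on $F$. One of the terms is $1$, so $\Lambda:=\sum_j|\lambda_j|>1$.

Consider matrices with rows and columns indexed by $0,\dots,q$. Start from the scalar matrix $\diag(1,\lambda_1/|\lambda_1|,\dots,\lambda_q/|\lambda_q|)$. For each letter of each $\mu_j$ in turn, multiply on the right by the diagonal matrix that has this letter in position $j$ and $1$ elsewhere, except that if the letter is $v_i$ we also put $v_i^*$ in position $0$. In that case the factor is a conjugate of $\dd(v_i)$ by a permutation matrix. The result is a diagonal unitary $M(v)$ whose $j$-th entry is $(\lambda_j/|\lambda_j|)\mu_j$ for $1\leq j\leq q$. Let $E$ be the scalar projection onto the unit vector
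\[
\xi=\big(0,\sqrt{|\lambda_1|/\Lambda},\dots,\sqrt{|\lambda_q|/\Lambda}\big).
\]
Then $EM(v)E=\Lambda^{-1}(1+F(b,v))E$.

Let $S(v)$ be formed from $M(v)$ and $E$ as in Lemma \ref{amplify}, with $\lambda=\Lambda^{-1}$. If $u=1+F(b,v)$ is unitary, then $S(v)E=uE$. In particular $S(1)E=E$, where $1$ stands for $(1,\dots,1)$. So $S(v)S(1)^*E=uE$, and this forces the unitary $S(v)S(1)^*$ to commute with $E$. Conjugating it by a fixed scalar unitary that takes $\xi$ to the first basis vector, we obtain a block diagonal matrix $\diag(u,V)$. Let $m_0=q+2$, and let $\pi\in M_{m_0}(\C)$ be the matrix exchanging the first and last basis vectors. Then
\[
\big(\diag(u,V,1),\pi\big)=\diag(u,1,\dots,1,u^*),
\]
and conjugation by a permutation matrix turns this into $\dd(u)$.

We have thus expressed $\dd(u)$ as a group word, whose form depends only on $F$, in three kinds of letters: the $\dd(v_i)$; elements of $\U_{M_{m_0}(B)}$ that depend only on $b$; and finitely many scalar unitaries that depend only on $F$. Let $\Sigma$ be the group generated by the latter. It normalizes $\U_{M_{m_0}(B)}$. The word takes the value $1$ when all $v_i=1$. Hence it is a product of conjugates of the $\dd(v_i)^{\pm1}$ by products of letters of the other two kinds. This is \eqref{word}.
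\end{proof}

From here on, $m$ is the integer in Theorem \ref{diagonal}. The letter $\HH$ stands for either $\U$ or $\G$, and $\DHH_A$ is the commutator subgroup of $\HH_A$. We identify sequences that agree from some term on.

\begin{corollary}\label{move}
Let $B$ be $\Z$-stable and let $(g_n)$ be a null sequence in $\HH_B$. Then there is a null sequence $(g_n')$ in $\HH_B$ such that $(\diag(g_n,g_n',1,\dots,1))_n$ is a small sequence in $\DHH_{M_m(B)}$.
\end{corollary}
\begin{proof}
For $\HH=\U$ this is Theorem \ref{diagonal}. Let $\HH=\G$. The real span of the $\mathrm{GL}_2(\C)$-conjugates of $\diag(1,-1)$ contains $\C e_{12}$ and is invariant under conjugation, so it is $\mathfrak{sl}_2(\C)$. Choose a real basis $P_1,\dots,P_6$ among these conjugates. The map from $(B_\sa)^6\times B$ to $\G_{M_2(B)}$ given by
\[
(b_1,\dots,b_6,b)\longmapsto e^{\ii b_1\otimes P_1}\cdots e^{\ii b_6\otimes P_6}\diag(1,e^b)
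\]
has surjective derivative at $0$. By Graves's theorem, there are null sequences $(b_{j,n})_n$ in $B_\sa$ and $(b_n)$ in $B$ such that
\[
\diag(g_n,e^{-b_n})=e^{\ii b_{1,n}\otimes P_1}\cdots e^{\ii b_{6,n}\otimes P_6}.
\]
The $j$-th factor on the right is the conjugate of $\dd(e^{\ii b_{j,n}})$ by a fixed invertible scalar matrix. Such a conjugation is an automorphism of $\DG_{M_m(B)}$. So each factor defines a small sequence, by Theorem \ref{diagonal} and Lemma \ref{small} (i).
\end{proof}

\section{Commutators of unitaries and of invertibles}\label{secproofs}
The algebra $A$ may have no matrix structure at all. We get around this by cutting null sequences into factors of small support, to which Corollary \ref{move} applies.

\begin{theorem}\label{smallcomm}
Let $A$ be a $\Z$-stable $\Cstar$-algebra, and let $(g_n)$ and $(h_n)$ be null sequences in $\HH_A$. Then the sequence of commutators $(g_n,h_n)$ is small in $\DHH_A$.
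\end{theorem}
\begin{proof}
Write $A=\Z\otimes A'$, with $A'$ $\Z$-stable, and let $h\in\Z$ be as in (Z1). For an open set $O\subseteq[0,1]$, choose $f_O\in C[0,1]_+$ that is nonzero precisely on $O$, and put
\[
A_O=\overline{f_O(h)\Z f_O(h)}\otimes A'.
\]
These subalgebras are $\Z$-stable and increase with $O$. Disjoint open sets give orthogonal subalgebras. The rank of $f_O(h)$ is the measure of $O$.

Let $N=m+10$. By a \emph{cell} we mean one of the intervals $(\frac{l-1}N,\frac lN)$, $1\leq l\leq N$. By a \emph{piece} we mean a union of two relatively open subintervals of $[0,1]$, each of length less than $\frac1{2N}$. A piece meets at most four cells. Let $\mathcal N$ be the group of null sequences in $\HH_A$, and $\mathcal N_O$ the subgroup of null sequences in $\HH_{A_O}$. We begin with two observations.

\begin{enumerate}
\item[(1)] $\mathcal N$ is generated by the subgroups $\mathcal N_O$, with $O$ a piece.
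\end{enumerate}
Indeed, take a finite partition of unity $(e_i)$ in $\Cstar(1,h)$ subordinate to intervals of length less than $\frac1{2N}$. Each $x\in A$ is the sum of the elements $\frac12(e_ixe_j+e_jxe_i)$. These lie in the algebras $A_O$ of finitely many fixed pieces, and they are skewadjoint if $x$ is. Thus the map that multiplies together the exponentials of elements of the Lie algebras of these groups $\HH_{A_O}$ has surjective derivative at $0$. Graves's theorem gives (1).

\begin{enumerate}
\item[(2)] Let $O$ be a piece, $J$ a cell disjoint from $O$, and $g\in\mathcal N_O$. Then there is $g'\in\mathcal N_J$ such that $gg'$ is a small sequence in $\DHH_A$.
\end{enumerate}
To see this, choose distinct cells $J=J_2,J_3,\dots,J_m$ disjoint from $O$. Since $O$ has measure less than $1/N$, (Z2) gives $w_2,\dots,w_m\in\Z$ with $w_i^*w_i=f_O(h)$ and $w_iw_i^*\in\overline{f_{J_i}(h)\Z f_{J_i}(h)}$. Put $w_1=f_O(h)^{1/2}$, and let $w_i=\nu_i|w_i|$ be the polar decompositions in $\Z^{**}$. The formula
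\[
(x_{ij})_{i,j}\longmapsto\sum_{i,j}(\nu_i\otimes1)x_{ij}(\nu_j^*\otimes1)
\]
defines a $*$-homomorphism from $M_m(A_O)$ to $A$. It is the inclusion on the first diagonal entry, and it sends the second diagonal entry into $A_J$. So (2) follows from Corollary \ref{move} and Lemma \ref{small} (i).

Call a sequence \emph{basic} if it is small in $\DHH_A$ and belongs to $\mathcal N_{O\cup J}$ for some piece $O$ and cell $J$. The sequence $gg'$ in (2) is basic. Let $\mathcal S\subseteq\mathcal N$ be the subgroup generated by the basic sequences. All its elements are small, so it suffices to show that $\mathcal S$ is normal in $\mathcal N$ with abelian quotient.

Let $t\in\mathcal N_{O'\cup J'}$ be basic, and let $g\in\mathcal N_O$ with $O$ a piece. At most nine cells meet $O\cup O'\cup J'$. Take a cell $J$ that does not, and let $g'\in\mathcal N_J$ be as in (2). Then $g'$ commutes with $t$, and so
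\[
gtg^{-1}=(gg')\,t\,(gg')^{-1}\in\mathcal S .
\]
By (1), $\mathcal S$ is normal. Now let $g\in\mathcal N_O$ and $\tilde g\in\mathcal N_{O'}$, with $O$ and $O'$ pieces. Apply (2) to $g$ and a cell disjoint from $O\cup O'$. Modulo $\mathcal S$, the sequence $g$ is equal to $(g')^{-1}$, which commutes with $\tilde g$. By (1) again, $\mathcal N/\mathcal S$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commutators}]
Use Theorem \ref{smallcomm}, and apply Lemma \ref{small} (iii) to the commutator map at the point $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $\Z$-stable $\Cstar$-algebra is pure \cite{Ror}, and the lower semicontinuous 2-quasitraces on an exact $\Cstar$-algebra are traces \cite{Haa,BK}. Under these two conditions, \cite[Theorem 1.1]{NR} says that every $x\in\overline{[A,A]}$ is a sum of seven commutators $[a_i,b_i]$ with $\|a_i\|\,\|b_i\|\leq C\|x\|$, for a universal constant $C$.

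Let $(x_n)$ be a null sequence in the Lie algebra of $\Gamma=\DHH_A$, and regard it as an element of the $\Cstar$-algebra $c_0(\N,A)$. By the result just quoted, it is a sum of seven commutators of that algebra. Theorem \ref{robert}, applied to $c_0(\N,A)$, shows that $(e^{x_n})$ is a finite product of commutators of null sequences in $\HH_A$. By Theorem \ref{smallcomm}, $(e^{x_n})$ is small in $\Gamma$. Lemma \ref{small} (iii), applied to the exponential map at $0$, now gives the Steinhaus property and (ii). Continuity of homomorphisms follows from Lemma \ref{small} (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{projective}]
The space $[A,A]$, being closed, is the intersection of the kernels of the tracial states \cite{CP}. If there is at most one of these, then every selfadjoint element is a real scalar plus an element of $[A,A]$. So the continuous homomorphism $\DU_A\to\U_A/\T$ is open and surjective, and $\U_A/\T$ inherits automatic continuity from $\DU_A$.

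Suppose instead that $\tau_1\neq\tau_2$ are tracial states, and let $f=\tau_1-\tau_2$. The de la Harpe--Skandalis determinant \cite{dlHS} associated to $f$ gives a homomorphism
\[
\U_A\to\R/f_*(K_0(A)),\qquad e^{2\pi\ii x}\mapsto f(x)\quad(x\in A_\sa).
\]
It is onto, and it is trivial on $\T$. Its target is nonzero, since $K_0(A)$ is countable. Every nonzero abelian group has a nonzero homomorphism to $\mathbb Q/\mathbb Z$. We thus get a nontrivial homomorphism from the connected group $\U_A/\T$ to a countable discrete group, and this cannot be continuous.
\end{proof}

A group has the \emph{Bergman property}, in its strong form, if all its length functions are bounded. This is known for the unitary groups of $\ell_2$, of $\mathrm{II}_1$ factors, and of properly infinite von Neumann algebras \cite{RR,Dow}. Let us call a connected Banach--Lie group \emph{bounded} if it is equal to some power of each neighborhood of $1$.

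\begin{corollary}\label{bergman}
Let $\Gamma$ be as in Theorem \ref{main}. Then $\Gamma$ is not the union of a strictly increasing sequence of subgroups. It has the Bergman property if and only if it is bounded.
\end{corollary}
\begin{proof}
If $\Gamma$ is the increasing union of subgroups $\Gamma_n$, then $g\mapsto\min\{n\mid g\in\Gamma_n\}$ is a length function. By Theorem \ref{main} (ii) some $\Gamma_n$ is open, and so it is all of $\Gamma$. If $\Gamma$ is bounded, Theorem \ref{main} (ii) shows that all length functions are bounded. For the converse, consider the word length with respect to a symmetric neighborhood of $1$.
\end{proof}

It is shown in \cite{CR} that $\DU_A$ is bounded for unital simple $\Cstar$-algebras in the classifiable class. So in this case, provided that $A$ is infinite dimensional, $\DU_A$ has the Bergman property.

\begin{corollary}\label{rings}
Every ring homomorphism from a $\Z$-stable $\Cstar$-algebra to a separable metrizable topological ring is continuous.
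\end{corollary}
\begin{proof}
Let $\phi\colon A\to R$ be such a homomorphism. The invertible elements of the form $1+x$, with $x\in M_3(R)$, form a separable metrizable group under the topology induced by $g\mapsto(g-1,g^{-1}-1)$. The rule $1+x\mapsto1+\phi(x)$ is a homomorphism from $\G_{M_3(A)}$ to this group. A null sequence in $A$ factors as $x_n=y_nz_n$, with $(y_n)$ and $(z_n)$ null, and then
\[
1+x_n\otimes e_{13}=(1+y_n\otimes e_{12},\,1+z_n\otimes e_{23}).
\]
By Theorem \ref{smallcomm} and Lemma \ref{small}, $\phi(x_n)\to0$.
\end{proof}

\begin{remark}
Some regularity is needed in these results. In \cite{CR} there is a simple unital AH algebra with a unique tracial state for which $\DU_A$ is a proper subgroup of the connected Lie group $SU_0(A)$. The quotient is abelian, so, as in the proof of Corollary \ref{projective}, $SU_0(A)$ fails automatic continuity. Also, Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} have constructed norm discontinuous derivations from free group factors into Polish bimodules. We do not claim that $\Z$-stability is necessary. As for exactness, the proof of Theorem \ref{main} shows that it can be replaced by the assumption that the lower semicontinuous 2-quasitraces on $A$ are traces.
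\end{remark}

\section{Appendix}
This appendix supplies the two proofs postponed above.

\subsection{Proof of Lemma \ref{register}}\label{appregister}
Take commuting variables $t_w$, one for each word with $1\leq|w|\leq s$, and set $t_\varnothing=1$. Grade the complex polynomial ring in these variables by $\deg t_w=|w|$. Define derivations $\partial_1,\dots,\partial_k$ by
\[
\partial_jt_{iw}=\delta_{ij}t_w .
\]
Each $\partial_j$ lowers degrees by one. Let $V_d$ be the space of polynomials of degree at most $d$, with the monomials as an orthonormal basis. Its dimension tends to infinity, but only at a polynomial rate. Hence there is $d>s$ such that $N:=\dim V_d$ satisfies
\[
N>\max(1,2/\eta),\qquad\dim V_{d-s}>(1-\eta/2)N .
\]
Identify $M_N$ with the operators on $V_d$. The $\partial_j$ belong to $M_N$, and any product of $d+1$ of them is zero. Let $M_w\in M_N$ be multiplication by $t_w$ followed by the projection onto $V_d$. Let $p$ be the projection onto the orthogonal complement of $V_{d-s}$ in $V_d$. For $|w|<s$, the Leibniz rule shows that
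\[
E_{j,i,w}:=[\partial_j,M_{iw}]-\delta_{ij}M_w
\]
vanishes on $V_{d-s}$. That is, $E_{j,i,w}=E_{j,i,w}\,p$.

Let $\psi\colon M_N\to\Z$ be as in (Z3), and put $e=\psi(1)$. By the structure of order zero maps \cite{WZ}, $e$ commutes with the range of $\psi$, and $\psi(x)\psi(y)=\psi(xy)e$ for all $x,y$. In particular, any product of $d+1$ of the $\psi(\partial_j)$ is zero, and
\begin{equation}\label{psi}
[\psi(\partial_j),\psi(M_{iw})]=\delta_{ij}\psi(M_w)e+\psi(E_{j,i,w})\psi(p).
\end{equation}
Let $q=(1-e+\psi(p))^{1/2}$. This is a positive contraction. The elements $\psi(e_{11}),\dots,\psi(e_{NN})$, for any system of matrix units, are orthogonal and have equal ranks. Therefore
\[
\rk(q)\leq\rk(1-e)+\rk(\psi(p))\leq\frac1N+\frac{N-\dim V_{d-s}}N<\eta .
\]
The positive elements $1-e$ and $\psi(p)$ commute and have sum $q^2$, so both belong to $\Z q$. Modulo the left ideal $\Z q$, the right side of \eqref{psi} is thus equal to $\delta_{ij}\psi(M_w)$. When $w$ is empty this is $\delta_{ij}e$, which is equal to $\delta_{ij}1$ modulo $\Z q$.

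Finally, choose $\lambda>0$ with $\lambda\|\partial_j\|\leq\eta$ for all $j$, and set
\[
Y_j=\lambda\psi(\partial_j),\qquad X_\varnothing=1,\qquad X_w=\lambda^{-|w|}\psi(M_w)\quad(w\neq\varnothing).
\]
Then (a), (b) and (c) hold, with $L=d+1$. \qed

\subsection{Proof of Lemma \ref{amplify}}\label{appamplify}
In $\C^2$, let $P$ and $Q$ be the projections onto the unit vectors $(1,0)$ and $\zeta=(\lambda,\sqrt{1-\lambda^2})$. They do not commute, so $\ii P$ and $\ii Q$ generate the Lie algebra $\mathfrak u(2)$. Hence the one-parameter groups $e^{\ii\theta P}$ and $e^{\ii\theta Q}$ generate $\mathrm U(2)$, and we can choose $\theta_1,\dots,\theta_{2n}$ such that
\[
\Big(\prod_{j=1}^ne^{\ii\theta_{2j-1}P}e^{\ii\theta_{2j}Q}\Big)\zeta=(1,0).
\]

Now let $E$, $M$ and $u$ be as in the lemma, and put
\[
J_1=uE,\qquad J_2=(1-\lambda^2)^{-1/2}(1-E)ME .
\]
From $EME=\lambda uE$ we get
\[
J_1^*J_1=J_2^*J_2=E,\qquad J_1^*J_2=0,\qquad ME=\lambda J_1+\sqrt{1-\lambda^2}\,J_2 .
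\]
Consider the linear map from $\C^2$ to the algebra that sends the standard basis to $J_1,J_2$. It sends $\zeta$ to $ME$. It intertwines $P$ with left multiplication by $E$, and $Q$ with left multiplication by $MEM^*=(ME)(ME)^*$. Since $Me^{\ii\theta E}M^*=e^{\ii\theta MEM^*}$, our choice of the $\theta_j$ gives $SE=J_1=uE$. \qed

\end{document}
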